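\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\la{\langle}
\def\ra{\rangle}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\om{\omega}
\def\fin{f^{\mathrm{in}}}
\def\fa{\mathfrak a}
\def\les{\lesssim}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sharp fractional diffusion limit for the linearized\\ and the nonlinear kinetic FPU-$\beta$ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the macroscopic limit of the Boltzmann phonon equation of the FPU-$\beta$ chain near thermal equilibrium. Mellet and Merino-Aceituno proved that solutions of the linearized equation with $L^2$ data converge weakly to a solution of $\pa_tT+\kappa(-\Delta)^{4/5}T=0$. We prove that the convergence is strong and uniform in time away from $t=0$, and that the energy density converges at the exact rate $\eps^{1/5}$. We compute the first correction and find the optimal rate for every power weight in the wave number. We then obtain the same limit, rate and correction for the \emph{nonlinear} equation. No regularity of the data is assumed, and the pointwise deviation from equilibrium need not be small.
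\end{abstract}

\section{Introduction}

Our purpose is to determine how accurately a fractional heat equation describes energy transport in the kinetic theory of the FPU-$\beta$ chain, and to show that this description remains valid when the collision operator is not linearized.

The chain is the lattice system with Hamiltonian
$$\sum_{i\in\ZZ}\Big[\frac12p_i^2+\frac18(q_{i+1}-q_i)^2+\frac\beta4(q_{i+1}-q_i)^4\Big].$$
For small $\beta$, its vibrations are expected to behave like a gas of phonons (Peierls \cite{Peierls}, Spohn \cite{Spohn}). The density $W(t,x,k)$ of this gas, where $x\in\RR$ and $k\in\TT=\RR/\ZZ$, solves
\begin{equation}\label{eq:W}
\pa_tW+\om'(k)\pa_xW=C(W),\qquad \om(k)=|\sin\pi k|,
\end{equation}
with a cubic collision operator $C$. We take \eqref{eq:W} as our starting point. Among its equilibria $1/(a+b\om)$, the thermal ones are those with $a=0$, which are singular at $k=0$.

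Mellet and Merino-Aceituno \cite{MMA} set $W=\om^{-1}(1+\eps f^\eps)$, discard the nonlinear terms, and study
\begin{equation}\label{eq:lin}
\eps^{8/5}\pa_tf^\eps+\eps\,\om'\pa_xf^\eps=Lf^\eps,\qquad f^\eps(0)=\fin\in L^2(\RR\times\TT).
\end{equation}
They prove that $f^\eps$ converges weakly-$*$ in $L^\infty((0,\infty);L^2)$ to the solution of
\begin{equation}\label{eq:T}
\pa_tT+\kappa(-\Delta)^{4/5}T=0,\qquad T(0)=\int_\TT\fin\,dk.
\end{equation}

\medskip

We improve this theorem in two ways. First (Theorem \ref{thm:lin}), under the same hypothesis, the convergence is strong, uniformly for $t\ge t_0>0$, and
\begin{equation}\label{eq:exp}
\int_\TT f^\eps\,dk=T+\eps^{1/5}\kappa'\,t\,(-\Delta)^{9/10}T+o(\eps^{1/5})\qquad\mbox{in }L^2(\RR),
\end{equation}
with an explicit $\kappa'>0$. The rate is therefore exactly $\eps^{1/5}$ whenever $T\ne0$. Second (Theorem \ref{thm:nl} and Corollary \ref{cor:nl}), both conclusions hold for the nonlinear equation with data $W=\om^{-1}(1+\eps\fin)$. The only additional assumption is that $0\le\om W\le M$ initially, for an arbitrary constant $M$. This rests on a global existence theorem for bounded data whose distance to equilibrium is small in the scaling critical norm, which is $L^2$.

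\medskip

We now turn to earlier work. The exponent $4/5$ comes from the collision frequency, which vanishes like $|k|^{5/3}$, as found by Pereverzev \cite{Per} and proved by Lukkarinen and Spohn \cite{LS}. We rely on the description of the resonances, the compactness estimates and the classification of collision invariants in \cite{LS}. That paper also bounds the error of the relaxation time approximation for the space homogeneous resolvent. The Laplace--Fourier method of \cite{MMA} goes back to \cite{MMM}. Convergence rates for other fractional limits were obtained by Bouin and Mouhot \cite{BM} and, with several invariants, by Bouin, Kanzler and Mouhot \cite{BKM}, by constructing fluid modes in the spirit of Ellis and Pinsky \cite{EP}. We construct such a mode too. A particular feature here is that one of the two invariants is not square integrable.

For the nonlinear equation, Germain, La and Menegaki \cite{GLM} proved local well-posedness for bounded $\om W$, and stability of the equilibria with $a>0$, in the space homogeneous case. Xiang \cite{X} obtained long time existence near vacuum for \eqref{eq:W}. The closest recent work is that of Menegaki and Xiang \cite{MX}. For $a>0$, they find the leading order of the two small eigenvalues of the linearized equation by a Schur complement argument. They deduce global stability of these equilibria under small perturbations which have integrable Fourier transform in $x$ and are orthogonal to the collision invariants at each point. These stability results do not cover $a=0$. We refer to \cite{GLMrev} for a survey.

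\medskip

The correction in \eqref{eq:exp} has a simple origin. Heat is carried by phonons with $|k|\approx\ell=\eps^{3/5}$. They are absorbed at rate $\ell^{5/3}$, which produces \eqref{eq:T}. They are also scattered at rate $\ell^2$ into similar phonons moving in the opposite direction. The ratio of the two rates is $\eps^{1/5}$.

In the nonlinear problem, the obstacle is that the collision operator is unbounded on $L^2$ \cite{GLM}. We use the fact that two waves with different velocities cross only once, an idea from the theory of one dimensional discrete velocity models (Tartar \cite{Tartar}, see also Bony \cite{Bony}). It turns out that the relative velocities dominate the collision weights, except near a fold of the resonant set, which requires a separate argument. Data that are large pointwise and small in an integral norm were treated for the classical Boltzmann equation in \cite{DHWY}. We do not treat temperature variations of order one over macroscopic distances, nor the derivation of \eqref{eq:W} from the chain.

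\medskip

Section \ref{sec:op} presents the collision operator and Section \ref{sec:main} states the results. Section \ref{sec:L} collects the properties of $L$ and of the resonant set. The two theorems are proved in Sections \ref{sec:lin} and \ref{sec:nl}.

\section{The four phonon collision operator}\label{sec:op}

We write $v=\om'$, so that $v(k)=\pi\cos\pi k$ on $(0,1)$, and $\la f\ra=\int_\TT f\,dk$. A subscript $j\in\{0,1,2,3\}$ on a function of $k$ means evaluation at $k_j$. The symbol $\|\cdot\|$ is the $L^2$ norm in all the free variables. We write $A\les B$ for $A\le CB$, and $A\asymp B$ for $A\les B\les A$.

\subsection{The resonant measure}

Collisions are governed by the measure
$$\delta(k_0+k_1-k_2-k_3)\,\delta(\om_0+\om_1-\om_2-\om_3)\,dk_0\,dk_1\,dk_2\,dk_3$$
on $\TT^4$. As in \cite{LS,MMA,GLM}, we discard the trivial resonances $\{k_0,k_1\}=\{k_2,k_3\}$, where the collision integrand vanishes. We call $d\mu=dk_0\,d\mu_{k_0}$ the remaining measure. It is invariant under the exchanges $k_0\leftrightarrow k_1$, $k_2\leftrightarrow k_3$ and $(k_0,k_1)\leftrightarrow(k_2,k_3)$. The words ``by symmetry'' refer to these exchanges. For $k,k'\in(0,1)$, let
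$$F_\pm(k,k')=(\cos\pi k+\cos\pi k')^2\pm4\om(k)\om(k').$$
On the torus of length one, the results of \cite[Section 3]{LS} read as follows.

\begin{proposition}[\cite{LS}]\label{prop:mu}
With representatives $k_j\in(0,1)$, the measure $\mu$ is carried by two sheets, on which $k_0+k_1-k_2-k_3=-1$ and $+1$ respectively. For $\{j,m,n\}=\{1,2,3\}$, we have locally $d\mu_{k_0}=dk_j/|v_m-v_n|$. For fixed $k_0$, each of $k_2$ and $k_3$ covers $\TT$ once, while $k_1$ covers $\{F_-(k_0,\cdot)>0\}$ twice. Moreover
$$|v_1-v_3|=\pi\sqrt{F_+(k_0,k_2)},\qquad |v_2-v_3|=\pi\sqrt{F_-(k_0,k_1)}.$$
\end{proposition}

The densities of $k_1$ and $k_2$ under $\mu_{k_0}$ are thus
$$K_1=\frac{2\cdot\mathbf 1_{F_->0}}{\pi\sqrt{F_-}},\qquad K_2=\frac1{\pi\sqrt{F_+}}.$$

\subsection{The nonlinear and the linearized operators}

We work with the energy per mode $u=\om W$. Put $(w_0,w_1,w_2,w_3)=(\om_0,\om_1,-\om_2,-\om_3)$, so that $\sum w_j=0$. With numerical constants normalized as in \cite{MMA}, equation \eqref{eq:W} becomes
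\begin{equation}\label{eq:u}
\pa_tu+v\pa_xu=Q(u),\qquad Q(u)(k_0)=\om_0\int\Gamma(u)\,d\mu_{k_0},\qquad\Gamma(u)=\sum_{i=0}^3w_i\prod_{j\ne i}u_j.
\end{equation}
By symmetry, $\la Q(u)\ra=\la Q(u)/\om\ra=0$ for bounded $u$. The thermal equilibria are the positive constants. If $u$ is a solution, so is $\lambda u(\lambda^2t,\lambda^2x,k)$. We may therefore take the temperature equal to $1$. This scaling preserves the $L^2$ distance to equilibrium.

For $\Theta$ independent of $k$ we have
\begin{equation}\label{eq:Gamma}
\Gamma(\Theta+g)=-\Theta^2[g]-\Theta\sum_{i<j}(w_i+w_j)g_ig_j+\Gamma(g),\qquad[g]:=\sum_jw_jg_j.
\end{equation}
The linearization of $Q$ at $1$ is the operator of \cite{MMA}:
$$Lf=-\om_0\int[f]\,d\mu_{k_0}=Kf-Vf,\qquad V(k)=\om(k)^2\int d\mu_k,$$
where $K$ has the symmetric kernel $\om(k)\om(k')(2K_2-K_1)$. For real $f$, we have $-\la fLf\ra=\frac14\int[f]^2d\mu$. We denote by $\overline K$ the operator with kernel $\om(k)\om(k')(2K_2+K_1)$.

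\section{Main results}\label{sec:main}

We introduce the constants
\begin{gather*}
V_*=\frac{2^{1/3}}{\pi^2}\int_0^\infty\frac{dy}{\sqrt{1+4y^3}},\\
\kappa=\frac{3\pi}5\,\frac{\cos^2(\pi/5)}{\sin(\pi/5)}\Big(\frac\pi{V_*}\Big)^{3/5},\qquad
\kappa'=\frac{18(6+\sqrt5)}{25\pi}\Big(\frac\pi{V_*}\Big)^{9/5}.
\end{gather*}
Here $\kappa$ is the diffusion coefficient of \cite{MMA}, with the integrals evaluated.

\begin{theorem}[Sharp limit for the linearized equation]\label{thm:lin}
Let $\fin\in L^2(\RR\times\TT)$, let $f^\eps$ and $T$ solve \eqref{eq:lin} and \eqref{eq:T}, and let $t_0>0$.
\begin{enumerate}
\item[(i)] As $\eps\to0$, we have $\sup_{t\ge t_0}\|f^\eps(t)-T(t)\|\to0$.
\item[(ii)] Let $s\ge0$ and $\beta(s)=\min(\frac{3s}5,\frac18)$. For all $t,\eps>0$,
\begin{align*}
\|\om^s(f^\eps-T)(t)\|&\le C\,(\eps^{8/5}/t)^{\beta(s)}\,\|\fin\|,\\
\|(f^\eps-T)(t)\|&\le C\,(\eps^{8/5}/t)^{\beta(s)}\,\|\om^{-s}\fin\|.
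\end{align*}
Both bounds are optimal for every $s$: the constant $C$ cannot be replaced by a quantity that tends to zero with $\eps^{8/5}/t$.
\item[(iii)] If $s>\frac5{24}$, then
$$\sup_{t\ge t_0}\Big\|\om^s\Big(f^\eps-T-\eps^{1/5}\kappa't(-\Delta)^{9/10}T\Big)(t)\Big\|\le o(\eps^{1/5})\,\|\fin\|,$$
where $o(\eps^{1/5})$ does not depend on $\fin$. The same holds without the weight on the left, with $\|\om^{-s}\fin\|$ on the right.
\end{enumerate}
\end{theorem}

For $s\ge\frac5{24}$ the rate in (ii) is $\eps^{1/5}t^{-1/8}$. Since $\om^{-1/4}\in L^2(\TT)$, part (iii) implies \eqref{eq:exp}.

Next we consider the nonlinear equation, with a perturbation of amplitude $\delta>0$:
\begin{equation}\label{eq:nl}
\eps^{8/5}\pa_tu^\eps+\eps v\pa_xu^\eps=Q(u^\eps),\qquad u^\eps=1+\delta F^\eps,\qquad F^\eps(0)=\fin.
\end{equation}
Solutions are understood in the mild sense and are bounded on bounded time intervals.

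\begin{theorem}[Nonlinear equation]\label{thm:nl}
For every $M\ge1$ there are $c_M,C_M>0$ with the following property. If
$$0\le1+\delta\fin\le M\qquad\mbox{and}\qquad\fa:=\delta\eps^{-1/2}\|\fin\|\le c_M,$$
then \eqref{eq:nl} has a unique global solution. It satisfies $0\le u^\eps\le3M$ and
$$\sup_{t\ge0}\|F^\eps(t)-f^\eps(t)\|\le C_M\,\fa^{1/2}\,\|\fin\|,$$
where $f^\eps$ solves \eqref{eq:lin}.
\end{theorem}

The two theorems and the triangle inequality give:

\begin{corollary}\label{cor:nl}
Let $\fin_\eps$ be bounded in $L^2$, with $0\le1+\delta\fin_\eps\le M$, where $\delta=\delta(\eps)=o(\eps^{1/2})$. For small $\eps$, let $F^\eps$ and $T^\eps$ be the corresponding solutions of \eqref{eq:nl} and \eqref{eq:T}, and let $t_0>0$.
\begin{enumerate}
\item[(i)] If $\fin_\eps\to\fin$ in $L^2$, then $\sup_{t\ge t_0}\|F^\eps(t)-T(t)\|\to0$.
\item[(ii)] If $\delta=o(\eps^{9/10})$, in particular if $\delta=\eps$, then
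$$F^\eps=T^\eps+\eps^{1/5}\kappa't(-\Delta)^{9/10}T^\eps+o(\eps^{1/5})$$
in the norm $\sup_{t\ge t_0}\|\om^s\cdot\|$, for every $s>\frac5{24}$. The weight can be dropped if $\om^{-s}\fin_\eps$ is bounded in $L^2$.
\end{enumerate}
\end{corollary}

Every real $\fin\in L^2$ is covered by (i), since one can truncate it at $\pm1/\delta$ and take $M=2$. The threshold $\eps^{1/2}$ is dictated by scaling: for $\delta=\eps^{1/2}$ and $\fin_\eps=\eps^{-1/2}\varphi(x/\eps,k)$, the quantity $\sup_t\|F^\eps-f^\eps\|$ does not depend on $\eps$.

\section{Properties of the operator $L$ and of the resonant set}\label{sec:L}

\subsection{Coercivity and collision frequency}

Let $H=L^2(\TT,V\,dk)$ and $H'=L^2(\TT,V^{-1}dk)$. The next statement is contained in \cite[Lemma 4.1, Propositions 4.3 and 4.4, Theorem 2.2]{LS}; see also \cite[Section 5]{MMA}.

\begin{proposition}[\cite{LS,MMA}]\label{prop:L}
The function $V$ is even and continuous, and $V\asymp\om^{5/3}$. For every $\eta>0$, the kernels $\om(k)^\eta K_j(k,k')\om(k')^\eta$, $j=1,2$, define compact operators on $L^2(\TT)$. The operator $P=V^{-1}K$ is compact and self-adjoint on $H$, and the kernel of $L:H\to H'$ is spanned by $1$ and $1/\om$. If $\Pi$ is the orthogonal projection of $H$ onto this kernel, then
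$$-\la\bar fLf\ra\gtrsim\|f-\Pi f\|_H^2.$$
\end{proposition}

For $f\in H$ we write
$$f=T_f+\frac{S_f}\om+f^\perp,\qquad f^\perp=f-\Pi f.$$
There is a real function $\chi\in V\ker L$ such that $T_f=\la\chi f\ra$ for all $f$. It is bounded and $\la\chi\ra=1$. As in \cite{MMA}, we exploit a small gain of weight. If $\|h\|_\pm=\|\om^{\pm1/8}h\|_H$, then Proposition \ref{prop:L} with $\eta=\frac1{24}$ gives
\begin{equation}\label{eq:gain}
\|Ph\|_-+\|V^{-1}\overline Kh\|_-\les\|h\|_+.
\end{equation}

A term of order $\om^2$ in $V$ would contribute to $\kappa'$. There is no such term:

\begin{lemma}\label{lem:V}
We have $V=V_*\om^{5/3}(1+O(\om^{2/3}))$.
\end{lemma}

\begin{proof}
It suffices to consider small $k>0$. Put $a=\tan(\pi k/2)=\frac\om2(1+O(\om^2))$ and substitute $\tan(\pi k'/2)=a^{-1/3}y$ in $V=\om^2\int K_2\,dk'$. This gives
$$V=\frac{\om^2(1+a^2)}{\pi^2a^{1/3}}\int_0^\infty\frac{dy}{\sqrt{(1-a^{4/3}y^2)^2+4(1+a^2)(a^{2/3}y+y^3)}}.$$
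For $y\le a^{-2}$ the radicand is $(1+4y^3)(1+O(a^{2/3}))$. The range $y\ge a^{-2}$ contributes $O(a)$ to the integral.
\end{proof}

\subsection{Relative velocities}

On the first sheet we set $(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=\pi(k_0,k_1,1-k_2,1-k_3)$. On the second we do the same after the reflection $k_j\mapsto1-k_j$. On both sheets, $\alpha_j>0$, $\sum\alpha_j=\pi$, and
$$\om_j=\sin\alpha_j,\qquad(v_0,v_1,v_2,v_3)=\pm\pi(\cos\alpha_0,\cos\alpha_1,-\cos\alpha_2,-\cos\alpha_3).$$
We define
$$E=\om_0+\om_1=\om_2+\om_3,\qquad J_j=|v_0-v_j|\,|v_m-v_n|\quad\mbox{for }\{j,m,n\}=\{1,2,3\},$$
and $b_j=\om(k_0-k_j)=\sin(\alpha_0+\alpha_j)$ for $j=2,3$.

\begin{lemma}\label{lem:J}
For $j=2,3$ we have $|\om_0-\om_j|\le b_j\le2E$ and $Eb_j\les J_j$. Moreover $E\le b_2+b_3$. In particular,
$$(\om_0-\om_2)^2\les J_2,\qquad E^2\les J_2+J_3.$$
\end{lemma}

\begin{proof}
The first two inequalities follow from the subadditivity of $\om$. Let $A=\alpha_0+\alpha_1$. The addition formulas give
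\begin{gather*}
E=2\sin\tfrac A2\cos\tfrac{\alpha_0-\alpha_1}2=2\cos\tfrac A2\cos\tfrac{\alpha_2-\alpha_3}2,\\
J_2=\pi^2b_2(\sin A+b_3),\qquad b_2+b_3=2\cos\tfrac{\alpha_0-\alpha_1}2\cos\tfrac{\alpha_2-\alpha_3}2.
\end{gather*}
Thus $E\le2\min(\sin\frac A2,\cos\frac A2)\le\sqrt2\sin A$, so that $Eb_2\les J_2$. The case $j=3$ is the same. Finally, $\cos\frac{\alpha_2-\alpha_3}2\ge\cos\frac{\alpha_2+\alpha_3}2=\sin\frac A2$ gives $E\le b_2+b_3$.
\end{proof}

To study $J_1$, let $\zeta_j=\tan(\alpha_j/2)$ and
$$n=(1+\zeta_0^2)(1+\zeta_1^2),\qquad R=(1-\zeta_0^2\zeta_1^2)^2-4\zeta_0\zeta_1n.$$
Then $\zeta_0\zeta_1<1$, because $\alpha_0+\alpha_1<\pi$, and
\begin{equation}\label{eq:zeta}
F_-(k_0,k_1)=\frac{4R}{n^2},\qquad|v_0-v_1|=\frac{2\pi|\zeta_0^2-\zeta_1^2|}n,\qquad E=\frac{2(\zeta_0+\zeta_1)(1+\zeta_0\zeta_1)}n.
\end{equation}
For fixed $\zeta_0$, the function $R$ is decreasing in $\zeta_1\in(0,1/\zeta_0)$ and has one zero $\zeta_*$ there. The equation $R=0$ gives $\zeta_0\zeta_*\le\frac14$, and then $\zeta_0\zeta_*(1+\zeta_0^2)(1+\zeta_*^2)\asymp1$. We use the variable $r=\zeta_1/\zeta_*\in(0,1)$. Comparing both terms of $R$ with their values at $\zeta_*$, we get
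\begin{equation}\label{eq:R}
R\ge(1-\zeta_0^2\zeta_*^2)^2(1-r)\ge\tfrac12(1-r).
\end{equation}
Also $K_1\,|dk_1|=2\pi^{-2}(1+\zeta_0^2)\zeta_*R^{-1/2}dr$. For fixed $k_0$, the measure $\mu_{k_0}$ lives on two arcs, one in each sheet, with reciprocal values of $\zeta_0$. On these arcs, its image under $r$ satisfies
\begin{equation}\label{eq:arcs}
\begin{aligned}
&\mbox{arc A }(\zeta_0\le1):&&\zeta_*\asymp\om_0^{-1/3},&&d\mu_{k_0}\les\om_0^{-1/3}(1-r)^{-1/2}dr,\\
&\mbox{arc B }(\zeta_0\ge1):&&\zeta_*\asymp\om_0^3,&&d\mu_{k_0}\les\om_0\,(1-r)^{-1/2}dr.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:mom}
For $j=1,2,3$,
$$\int E^2d\mu_{k_0}\les1,\qquad\int\om_j^{-8/15}d\mu_{k_0}\les\om_0^{-3/5},\qquad\int_{\zeta_1\le\zeta_0}\om_1^{-2/5}d\mu_{k_0}\les\om_0^{-1/5}.$$
\end{lemma}

\begin{proof}
We use \eqref{eq:arcs} and $2/\om_1=\zeta_1+1/\zeta_1$. For the first bound, $\int\om_0^2\,d\mu_{k_0}=V$ and the mass of arc B are bounded. On arc A,
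$$\int\om_1^2\,d\mu_{k_0}\les\zeta_*\int_0^1\min(1,(r\zeta_*)^{-2})\frac{dr}{\sqrt{1-r}}\les1.$$
In the second bound with $j=1$, arcs A and B contribute $O(\om_0^{-23/45})$ and $O(\om_0^{-3/5})$. In the third bound, $\zeta_1\le1$ and $\om_1\asymp r\zeta_*$, so each arc contributes $O(\om_0^{-1/5})$.

For $j=2$, and likewise $j=3$, the definition of $F_+$ gives
\begin{equation}\label{eq:K2}
K_2(k_0,k_2)\les(\om_0\om_2)^{-1/2}.
\end{equation}
Since $2|\cos\pi k_0+\cos\pi k_2|\ge|\om_0^2-\om_2^2|$, we also have $K_2\les\om_0^{-2}$ when $\om_2\le\om_0/2$. We use the latter bound for $\om_2\le\om_0^3/2$ and \eqref{eq:K2} elsewhere. Both regions contribute $O(\om_0^{-3/5})$.
\end{proof}

The quantity $J_1$ vanishes when $k_0=k_1$, and at the fold $k_2=k_3$. We isolate these points by means of the sets
$$Z_\theta=\{J_1\le\theta^3E^2\},$$
which have all the symmetries of $\mu$.

\begin{lemma}\label{lem:fold}
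For $0<\theta\le\frac12$,
\begin{equation}\label{eq:fold}
\om_0^2\,\mu_{k_0}(Z_\theta)\les\theta\,V(k_0),\qquad\om_0^2\int_{Z_\theta^c}\frac{E^2}{J_1}\,d\mu_{k_0}\les\theta^{-2}V(k_0).
\end{equation}
At each point of $Z_\theta$, one of the following holds, with absolute constants:
\begin{enumerate}
\item[(a)] $E\les\om_0$;
\item[(b)] the point is on arc A, $1-r\le\theta^2$, $|v_0-v_1|\ge1$, and $E\asymp\om_1\asymp|dk_1/dr|\asymp\om_0^{1/3}$.
\end{enumerate}
In particular, $E\les\om_0^{1/3}$ on $Z_\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:zeta} and \eqref{eq:R},
$$\frac{J_1}{E^2}=\frac{\pi^2\sqrt R}{(1+\zeta_0\zeta_1)^2}\,\frac{|\zeta_0-\zeta_1|}{\zeta_0+\zeta_1}\ge\sqrt{1-r}\,\frac{|\zeta_0-\zeta_1|}{\zeta_0+\zeta_1}.$$
On $Z_\theta$ we therefore have $1-r\le\theta^2$ or $|\zeta_0-\zeta_1|\le\theta^2(\zeta_0+\zeta_1)$. In the second case, $\frac12\le\zeta_1/\zeta_0\le2$ and $|r-\zeta_0/\zeta_*|\le3\theta^2$. The first bound in \eqref{eq:fold} now follows from \eqref{eq:arcs}, and it is trivially true for $\theta>\frac12$ as well. The second follows by summing over the sets $Z_{2^{i+1}\theta}\setminus Z_{2^i\theta}$, $i\ge0$.

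If $\zeta_1\le2\zeta_0$, which is always so on arc B, then $\om_1/\om_0\le\zeta_1/\zeta_0+\zeta_0\zeta_1\le3$ and (a) holds. The other points of $Z_\theta$ are on arc A and have $1-r\le\theta^2$, so $\zeta_1\asymp\om_0^{-1/3}$. If $\zeta_1\le2$, then $\om_0\gtrsim1$ and (a) holds again. If $\zeta_1>2$, then $\cos\alpha_1<-\frac35$ while $\cos\alpha_0\ge0$. Since $|dk_1/dr|=2\zeta_*/(\pi(1+\zeta_1^2))$, we obtain (b).
\end{proof}

\section{Proof of Theorem \ref{thm:lin}}\label{sec:lin}

\subsection{Reduction to a fixed frequency}

We use the kinetic variables $(\eps^{-8/5}t,\eps^{-1}x)$, so that $\eps=1$ and the theorem becomes a statement about large times. Let $U(t)=e^{t(L-v\pa_x)}$. The Fourier transform in $x$ turns it into the family of contractions $U_\xi(t)=e^{t(L-i\xi v)}$ of $L^2(\TT)$. In this section
$$\gamma=\tfrac3{16},\qquad\|f\|_*=\|V^{-\gamma}f\|\asymp\|\om^{-5/16}f\|.$$
The proof rests on two propositions, which are established in Sections \ref{sec:mode} and \ref{sec:laplace} respectively. The first describes the slow mode.

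\begin{proposition}\label{prop:mode}
There is $\xi_0\in(0,1)$ such that for $0<|\xi|\le\xi_0$ there exist $\phi\in L^2(\TT)$ and $\Lambda\in\mathbb C$ with
$$(i\xi v-L)\phi=\Lambda\chi,\qquad\la\phi\ra=1,\qquad\|\phi-1\|\les|\xi|^{3/10},\qquad\|\phi\|_*\les1,$$
and
$$\Lambda(\xi)=\kappa|\xi|^{8/5}-\kappa'|\xi|^{9/5}+o(|\xi|^{9/5})\qquad\mbox{as }\xi\to0.$$
\end{proposition}

After decreasing $\xi_0$, we have $\frac\kappa2|\xi|^{8/5}\le\operatorname{Re}\Lambda\le|\Lambda|\le2\kappa|\xi|^{8/5}$. Consequently
\begin{equation}\label{eq:phi1}
|e^{-t\Lambda}|\,\|\phi-1\|\les t^{-\gamma}.
\end{equation}
The second proposition shows that the rest of the solution decays uniformly in $\xi$.

\begin{proposition}\label{prop:decay}
Let $\xi\ne0$ and $\fin\in L^2(\TT)$. If $|\xi|>\xi_0$ or $\la\fin\ra=0$, then
$$\|U_\xi(t)\fin\|\les t^{-\gamma}\|\fin\|_*\qquad\mbox{for all }t>0.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
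For $0<|\xi|\le\xi_0$, Duhamel's formula gives
$$U_\xi(t)\phi-e^{-t\Lambda}\phi=\Lambda\int_0^te^{-(t-t')\Lambda}U_\xi(t')(\phi-\chi)\,dt'.$$
Since $\la\phi-\chi\ra=0$, Proposition \ref{prop:decay} shows that the right side is $O(t^{-\gamma})$ in $L^2$. The same proposition applies to $\fin-\la\fin\ra\phi$. Put $e_t(\xi)=e^{-t\Lambda(\xi)}$ for $|\xi|\le\xi_0$ and $e_t(\xi)=0$ otherwise. With \eqref{eq:phi1}, we get for all $\xi\neq0$
$$\|U_\xi(t)\fin-e_t(\xi)\la\fin\ra\|\les t^{-3/16}\|\om^{-5/16}\fin\|.$$
The left side is also at most $2\|\fin\|$. Interpolation between weighted $L^2$ spaces gives, for $s\ge0$,
\begin{equation}\label{eq:interp}
\|U_\xi(t)\fin-e_t(\xi)\la\fin\ra\|\les t^{-\min(3s/5,\,3/16)}\|\om^{-s}\fin\|.
\end{equation}

Next we claim that, as $t\to\infty$,
\begin{equation}\label{eq:symbol}
\sup_{\xi\ne0}\Big|e_t(\xi)-e^{-\kappa t|\xi|^{8/5}}\big(1+\kappa't|\xi|^{9/5}\big)\Big|=o(t^{-1/8}).
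\end{equation}
This is clear for $|\xi|>\xi_0$. Otherwise, write $\xi=t^{-5/8}y$. The function $t^{1/8}(e_t-e^{-\kappa|y|^{8/5}})$ is bounded by $C|y|^{9/5}e^{-\kappa|y|^{8/5}/2}$. It converges to $\kappa'|y|^{9/5}e^{-\kappa|y|^{8/5}}$ uniformly for bounded $y$, and \eqref{eq:symbol} follows.

Let $\mathcal U(t)f=e^{-\kappa t(-\Delta)^{4/5}}\la f\ra$ and $\mathcal E=U-\mathcal U$, so that $\|\mathcal E\|\le2$ in operator norm on $L^2(\RR\times\TT)$. By Plancherel's theorem, \eqref{eq:interp} and \eqref{eq:symbol} give $\|\mathcal E(t)\om^s\|\les t^{-\beta(s)}$ and
\begin{equation}\label{eq:op}
\big\|\big(\mathcal E(t)-\kappa't(-\Delta)^{9/10}\mathcal U(t)\big)\om^s\big\|=o(t^{-1/8})\qquad\mbox{for }s>\tfrac5{24}.
\end{equation}
The adjoint of $U(t)$ is its conjugate by the reflection $k\mapsto-k$. Hence the same bounds hold with $\om^s$ on the left. Undoing the scaling, we obtain the inequalities in (ii) and (iii). Part (i) follows because $\om L^2$ is dense in $L^2$.

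It remains to prove that $\|\mathcal E(t)\om^s\|\ge c_st^{-\beta(s)}$ for large $t$, with $c_s>0$. The norm of $t(-\Delta)^{9/10}\mathcal U(t)\om^s$ is a positive multiple of $t^{-1/8}$. So \eqref{eq:op} gives the lower bound $c_st^{-1/8}$ for $s>\frac5{24}$.

For $s\le\frac5{24}$, take $\fin$ of norm one, supported where $c/(2t)\le V\le c/t$. Let $f(t')=U(t')\fin$ and $g(t')=\fin(x-vt',k)$. The derivative of the scalar product $(f,g)$ is $(Lf,g)$. By Proposition \ref{prop:L} and the energy identity, $\int_0^\infty\|f^\perp\|^2_{L^2(\RR;H)}dt'\les1$. Therefore
$$|(f(t),g(t))-1|\les(c/t)^{1/2}\int_0^t\|f^\perp\|_{L^2(\RR;H)}\,dt'\les c^{1/2}.$$
For a small fixed $c$, we get $\|U(t)\fin\|\ge\frac12$. On the other hand, $\|\mathcal U(t)\fin\|\les t^{-3/10}$ and $\|\om^{-s}\fin\|\les t^{3s/5}$. This gives the lower bound $c_st^{-3s/5}$.
\end{proof}

\subsection{A priori estimates}

For $\operatorname{Re}\lambda\ge0$ and $\xi\in\RR$, not both zero, we set
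$$z(k)=\lambda+i\xi v(k),\qquad m=\frac z{z+V},\qquad\rho=\min(1,|\lambda|+|\xi|).$$
The first part of the next lemma is a velocity averaging estimate, which is used again in Section \ref{sec:nl}.

\begin{lemma}\label{lem:avg}
For $g\in H$, let $N(g)=\|g^\perp\|_H+\rho^{4/5}|T_g|+\rho^{1/5}|S_g|$. Then
\begin{equation}\label{eq:avg}
N(g)\les\|g^\perp\|_H+\|zg\|_{H'}.
\end{equation}
If $(z-L)g=\mathcal F\in H'$, then
\begin{equation}\label{eq:apriori}
N(g)\les N'(\mathcal F):=\|\mathcal F\|_{H'}+\rho^{-4/5}|\la\mathcal F\ra|+\rho^{-1/5}|\la\mathcal F/\om\ra|.
\end{equation}
\end{lemma}

\begin{proof}
Since $|m|\le\min(1,|z|/V)$, we have $\|m\Pi g\|_H\le\|g^\perp\|_H+\|zg\|_{H'}$. Consider the $k$ with $\om<\rho^{3/5}/2$, on a side of $0$ where $\xi v\operatorname{Im}\lambda\ge0$. There $|z|\gtrsim\rho\gtrsim V$, so $|m|\gtrsim1$. Hence
$$\|m\Pi g\|_H^2\gtrsim\int_0^{\rho^{3/5}/2}\om^{5/3}\Big|T_g+\frac{S_g}\om\Big|^2d\om\asymp\rho^{8/5}|T_g|^2+\rho^{2/5}|S_g|^2,$$
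by scaling and the linear independence of $1$ and $1/\om$. This proves \eqref{eq:avg}.

If $zg=Lg^\perp+\mathcal F$, we deduce $N(g)\les\|g^\perp\|_H+\|\mathcal F\|_{H'}$. Multiplying the equation by $\bar g$, integrating and taking real parts, we find $\|g^\perp\|_H^2\les|\la\mathcal F\bar g\ra|\le N'(\mathcal F)N(g)$. These two bounds give \eqref{eq:apriori}.
\end{proof}

\subsection{Laplace--Fourier transform}\label{sec:laplace}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
We may assume that $t\ge1$ and $\|\fin\|_*=1$. Let $f(t')=U_\xi(t')\fin$, and take $\lambda=p+i\tau$ with $p=1/t$. The Laplace transform of $f$ is
$$\widehat f(\lambda)=b+g,\qquad b=\frac{\fin}{z+V},\qquad(z-L)g=Kb.$$
The first term is explicit:
\begin{equation}\label{eq:b}
\int_\RR\|b\|^2d\tau=\pi\Big\la\frac{|\fin|^2}{p+V}\Big\ra\les p^{2\gamma-1}.
\end{equation}

To estimate $g$, let $d(\tau)=\inf_k|z+V|$. Then $d\ge p$ and $|z+V|\ge(d+V)/2$. Let $\Sigma(\tau)$ be the distance from $\tau$ to $\{\pm\pi\xi\}$. We have $\Sigma(-\xi v)=|\xi|(\pi-|v|)\asymp|\xi|V^{6/5}$. If $d(\tau)<\eta$, there is $k'$ with $V(k')<\eta$ and $|\tau+\xi v(k')|<\eta$. Thus
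\begin{equation}\label{eq:d}
\Sigma\le\eta+C|\xi|\eta^{6/5}\ \mbox{ on }\{d<\eta\},\qquad|\{d<\eta\}|\les\eta+|\xi|\eta^{6/5}.
\end{equation}

\emph{The region $\rho<\xi_0$.} It is empty unless $\la\fin\ra=0$. In it, $d\le\pi\rho$ and $|m|\les\rho/(\rho+V)$. We use repeatedly that
$$\Big\|\frac{V^a}{\eta+V}\Big\|\les\eta^{a-7/10}\qquad\mbox{for }0\le a<\tfrac7{10},\quad\eta>0.$$
Since $K1=V$, $K\om^{-1}=V/\om$ and $Vb=(1-m)\fin$, we find
\begin{gather*}
\|Kb\|_{H'}\les\|b\|_H\les d^{\gamma-1/2},\qquad|\la Kb/\om\ra|=|\la Vb/\om\ra|\les d^{\gamma-3/10},\\
|\la Kb\ra|=|\la m\fin\ra|\les\rho^{\gamma+3/10}.
\end{gather*}
So \eqref{eq:apriori} gives $N(g)\les d^{\gamma-1/2}$. The equation for $g$ can be written as
$$g-T_g=-mT_g+\frac{V}{z+V}\frac{S_g}\om+\frac{Kg^\perp+Kb}{z+V}.$$
It follows that
$$\|g-\la g\ra\|\le\|g-T_g\|\les\rho^{3/10}|T_g|+d^{-3/10}|S_g|+d^{-1/2}d^{\gamma-1/2}\les d^{\gamma-1}.$$
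By \eqref{eq:d} and $p\le d\le\pi$, we conclude that
\begin{equation}\label{eq:low}
\int_{\rho<\xi_0}\|g-\la g\ra\|^2d\tau\les p^{2\gamma-1}.
\end{equation}

\emph{The region $\rho\ge\xi_0$.} Here \eqref{eq:apriori} gives $\|g\|_H\les\|b\|_H$. From $g=(Kg+Kb)/(z+V)$ we obtain
$$\|g\|^2\les d^{-1}\|b\|_H^2\le p^{2\gamma-1}\int_\TT d^{-2\gamma}\frac{V}{|z+V|^2}|\fin|^2dk.$$
For fixed $k$, the measure $V|z+V|^{-2}d\tau$ has mass at most $\pi$. Let $\eta\le cV(k)$ with $c$ small. On $\{d<\eta\}$, \eqref{eq:d} implies
$$2|z+V|\ge V+\Sigma(-\xi v)-\Sigma(\tau)\gtrsim V+|\xi|V^{6/5}.$$
The mass of this set is therefore at most
$$CV\,\frac{\eta+|\xi|\eta^{6/5}}{(V+|\xi|V^{6/5})^2}\les\frac\eta V.$$
Since $2\gamma<1$, the integral of $d^{-2\gamma}$ against this measure is $O(V^{-2\gamma})$. Hence
\begin{equation}\label{eq:high}
\int_{\rho\ge\xi_0}\|g\|^2d\tau\les p^{2\gamma-1}.
\end{equation}

\emph{Conclusion.} Since $\|f\|$ is non-increasing in time, it is enough to show that
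\begin{equation}\label{eq:int}
\int_0^t\|f\|^2dt'\les t^{1-2\gamma}.
\end{equation}
For $|\xi|>\xi_0$, this follows from \eqref{eq:b}, \eqref{eq:high} and Plancherel's theorem. For $|\xi|\le\xi_0$, adding \eqref{eq:low} gives \eqref{eq:int} with $f-\la f\ra$ in place of $f$. To control $\la f\ra$, put $Y=\la\phi f\ra$. The symmetry of $L$ and $\la\phi-\chi\ra=0$ give
$$Y'=-\Lambda\la\chi f\ra=-\Lambda Y+\Lambda\big\la(\phi-\chi)(f-\la f\ra)\big\ra,\qquad Y(0)=\la(\phi-1)\fin\ra.$$
By \eqref{eq:phi1} and Young's convolution inequality, $\int_0^t|Y|^2dt'\les t^{1-2\gamma}$. Finally $|Y-\la f\ra|\les\|f-\la f\ra\|$, which proves \eqref{eq:int}.
\end{proof}

\subsection{Asymptotics of the slow mode}\label{sec:mode}

\begin{proof}[Proof of Proposition \ref{prop:mode}]
By complex conjugation we may assume that $\xi>0$. We take $\lambda=0$ and set
$$\ell=(\pi\xi/V_*)^{3/5},\qquad\sigma=\sin(\pi/5).$$
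Since $|i\xi v+V|\asymp\xi+V$, we have
\begin{equation}\label{eq:m}
|m|\les\min\big(1,(\ell/\om)^{5/3}\big),\qquad|1-m|\les\min\big(1,(\om/\ell)^{5/3}\big).
\end{equation}

\emph{Step 1: the leading order.} Let $a_j=\la Vm\,\om^{-j}\ra$ for $j=0,1,2$. These correspond to the three symbols of \cite{MMA}. Only the even part $\xi^2v^2/(V^2+\xi^2v^2)$ of $m$ contributes. The region $\om\ge\frac12$ gives $O(\ell^{10/3})$. In the rest we substitute $\om=\ell y$ and use Lemma \ref{lem:V}:
$$a_j=\frac{2V_*}\pi\,\ell^{8/3-j}\Big(\int_0^\infty\frac{y^{5/3-j}}{1+y^{10/3}}\,dy+O(\ell^{2/3}|\log\ell|)\Big).$$
The three integrals equal $\frac{3\pi}{10\sigma}$, $\frac{3\pi}{10}$ and $\frac{3\pi}{10\sigma}$. Therefore
\begin{equation}\label{eq:a}
a_2\asymp\ell^{2/3},\qquad\frac{a_1}{a_2}=\sigma\ell(1+o(1)),\qquad a_0-\frac{a_1^2}{a_2}=\kappa\xi^{8/5}+o(\ell^3).
\end{equation}

\emph{Step 2: construction of $\phi$.} Define
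$$\psi=m\Big(1-\frac{a_1}{a_2\om}\Big),\qquad\mathcal Rh=m\Big(h-\frac{\la Vmh/\om\ra}{a_2\om}\Big),\qquad G=P(1-P)^{-1}(1-\Pi),$$
where the inverse is taken on the orthogonal complement of $\ker L$ in $H$. By \eqref{eq:m},
\begin{equation}\label{eq:psi}
\om|\psi|\les\ell\,(\ell/\om)^a\quad\mbox{for }0\le a\le\tfrac23,\qquad\|\psi\|_+^2\les\ell^{35/12}.
\end{equation}
Also $\om^{1/4}|m|\les\ell^{1/4}$ and $\|m/\om\|_+^2\les\ell^{11/12}$, so that $\|\mathcal Rh\|_+\les\ell^{1/4}\|h\|_-$. The identity
\begin{equation}\label{eq:G}
G=P+P\big[(1-P)^{-1}(1-\Pi)-\Pi\big]P
\end{equation}
and \eqref{eq:gain} give $\|Gh\|_-\les\|h\|_+$. For small $\ell$, a Neumann series thus yields a solution of
$$h=-G(\psi+\mathcal Rh),\qquad\|h\|_-\les\|\psi\|_+\les\ell^{35/24}.$$
We put
$$S=-\frac{a_1+\la Vmh/\om\ra}{a_2},\qquad q=1+\frac S\om+h,\qquad\widetilde\phi=(1-m)q,\qquad\widetilde\Lambda=\la Vmq\ra.$$
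Then $|S|\les\ell$, $mq=\psi+\mathcal Rh$, $\la Vmq/\om\ra=0$ and $(1-P)q=-(1-\Pi)P(mq)$. Hence
$$(i\xi v-L)\widetilde\phi=V\big[(1-P)q+P(mq)\big]=V\,\Pi(mq)=\widetilde\Lambda\chi.$$
The last equality holds because $\la Vmq\,\Pi f\ra=\widetilde\Lambda T_f$ for all $f\in H$.

We have $\widetilde\phi-1=-m+(1-m)(S/\om+h)$. For $s\in\{0,\frac5{16}\}$, \eqref{eq:m} gives
$$\|\om^{-s}(\widetilde\phi-1)\|\les\ell^{1/2-s}+\ell^{-1/2-s}|S|+\ell^{-5/6-s}\|h\|_H\les\ell^{1/2-s}.$$
We obtain $\phi$ and $\Lambda$ on dividing $\widetilde\phi$ and $\widetilde\Lambda$ by $\la\widetilde\phi\ra=1+O(\ell^{1/2})$. As $\frac83+\frac12>3$, it remains to prove the expansion for $\widetilde\Lambda$.

\emph{Step 3: the correction.} Since $\la Vmq/\om\ra=\la V\psi/\om\ra=0$,
$$\widetilde\Lambda=\la V\psi q\ra=\la V\psi\ra+\la V\psi h\ra=a_0-\frac{a_1^2}{a_2}-\la V\psi\,G\psi\ra+O(\ell^{19/6}).$$
By \eqref{eq:G}, $\la V\psi\,G\psi\ra=\la\psi K\psi\ra+O(\|K\psi\|_{H'}^2)$. Lemma \ref{lem:mom} and \eqref{eq:psi} with $a=\frac8{15}$ give $|K\psi|\les\ell^{23/15}\om^{2/5}$. Thus $\|K\psi\|_{H'}^2\les\ell^{46/15}=o(\ell^3)$. The part of $\la\psi K\psi\ra$ coming from $K_1$ is negligible too. Indeed, by symmetry, \eqref{eq:psi} and Lemma \ref{lem:mom},
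$$\int\om_0|\psi_0|\,\om_1|\psi_1|\,d\mu\les\ell^{46/15}\int_{\zeta_1\le\zeta_0}\om_0^{-2/3}\om_1^{-2/5}d\mu\les\ell^{46/15}.$$

We are left with $2\iint\om(k)\om(k')K_2(k,k')\psi(k)\psi(k')\,dk\,dk'$. Take representatives in $(-\frac12,\frac12)$ and set $\pi k=\ell y$, $\pi k'=\ell y'$. As $\ell\to0$, we have pointwise
$$\ell K_2\to\frac{\mathbf 1_{yy'<0}}{2\pi\sqrt{|yy'|}},\qquad\psi\to\psi_*(y)=\frac i{i+y^{5/3}}\Big(1-\frac\sigma y\Big)\quad\mbox{for }y>0,$$
and $\psi\to\overline{\psi_*(-y)}$ for $y<0$. By \eqref{eq:K2} and \eqref{eq:psi}, the rescaled integrand is dominated by a multiple of the product of $\min(|y|^{-1/2},|y|^{-7/6})$ and the same function of $y'$. Dominated convergence gives
$$\ell^{-3}\la\psi K\psi\ra\longrightarrow\frac2{\pi^3}|I|^2,\qquad I=\int_0^\infty\sqrt y\,\psi_*(y)\,dy.$$
For $0<a<\frac53$ we have $\int_0^\infty\frac{i\,y^{a-1}}{i+y^{5/3}}\,dy=\frac{3\pi}5\frac{e^{3\pi ia/10}}{\sin(3\pi a/5)}$. Taking $a=\frac32$ and $a=\frac12$, we get
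$$|I|^2=\frac{9\pi^2}{25}\Big|\frac{e^{3\pi i/10}}{\sin(\pi/10)}-\tan\frac\pi5\Big|^2=\frac{9\pi^2}{25}(6+\sqrt5).$$
So $\la\psi K\psi\ra=\kappa'\xi^{9/5}+o(\ell^3)$. Together with \eqref{eq:a}, this completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:nl}}\label{sec:nl}

\subsection{A priori estimates}

We again use kinetic variables, so $u$ solves \eqref{eq:u}. In this section $f=u-1$ and $D=\pa_t+v\pa_x$, and implicit constants may depend on $M$. The hypotheses give
$$\|f(0)\|_\infty\le M,\qquad\|f(0)\|=\fa,$$
and we may assume that $0<\fa\le\frac14$. The estimate to be proved becomes $\|f(t)-U(t)f(0)\|\les\fa^{3/2}$.

On bounded subsets of $L^\infty$ we have $|\Gamma(u)-\Gamma(u')|\les E\sum_j|u_j-u_j'|$. The Cauchy--Schwarz inequality, Lemma \ref{lem:mom} and symmetry then give
$$\|Q(u)-Q(u')\|_\infty\les\|u-u'\|_\infty,\qquad\|Q(u)-Q(u')\|_{H'}\les\|u-u'\|_{L^2(\TT)}.$$
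Picard iteration along characteristics yields a unique maximal solution. It can be continued as long as it stays bounded, and $f$ is continuous in time with values in $L^2$. We write $Q(u)=\mathcal G-\nu u$, with
$$\mathcal G=\om_0^2\int u_1u_2u_3\,d\mu_{k_0},\qquad\nu=\om_0\int(\om_2u_1u_3+\om_3u_1u_2-\om_1u_2u_3)\,d\mu_{k_0}.$$
The negative part of $\mathcal G$ is controlled by the supremum of that of $u$, so $u\ge0$ by Gronwall's lemma.

The nonlinear term $\mathcal N=Q(u)-Lf$ satisfies $\la\mathcal N\ra=\la\mathcal N/\om\ra=0$. By Proposition \ref{prop:L}, a solution of $Dh=Lh+\mathcal N$ on $[0,t_*]$ therefore obeys
\begin{equation}\label{eq:energy}
\sup_t\|h(t)\|+\|h^\perp\|_{L^2_{t,x}H}\les\|h(0)\|+\|\mathcal N\|_{L^2_{t,x}H'}.
\end{equation}

The characteristic $(y,k)$ is the line $t\mapsto(t,y+v(k)t,k)$. Statements about characteristics are meant for almost every $(y,k)$. A \emph{short segment} $I$ is the part of a characteristic over a subinterval of $[0,t_*]$ of length $|I|\le1/V(k)$.

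\begin{proposition}\label{prop:boot}
Suppose that on $[0,t_*]$, and for all short segments $I$,
\begin{equation}\label{eq:boot}
\|f\|_\infty\le3M,\qquad\int_I|\nu-V|\,dt\le\frac12,\qquad\|\mathcal N\|_{L^2_{t,x}H'}\le\fa.
\end{equation}
Then, with constants independent of $t_*$,
\begin{align}
\int_I\big(|\nu-V|+|\mathcal G-V|\big)\,dt&\les\fa^{1/2},\label{eq:line}\\
\|\mathcal N\|_{L^2_{t,x}H'}&\les\fa^{3/2}.\label{eq:N}
\end{align}
\end{proposition}

The second condition in \eqref{eq:boot} implies $\int_{t'}^t\nu\ge\frac12V(t-t')-\frac12$ along characteristics. Hence, if $Dh+\nu h=B$ on a characteristic, then
\begin{equation}\label{eq:ode}
|h(t)|\le e^{1/2}e^{-Vt/2}|h(0)|+C\sup_I\int_I|B|\,dt',
\end{equation}
where $I$ runs over its short segments.

\begin{proof}[Proof of Theorem \ref{thm:nl}]
The three quantities in \eqref{eq:boot}, with the essential supremum over $I$ in the second, are continuous in $t_*$. The inequalities are strict for small $t_*$. As long as they hold, \eqref{eq:line} and \eqref{eq:ode}, applied to $Df+\nu f=\mathcal G-\nu$, give $\|f\|_\infty\le e^{1/2}M+C\fa^{1/2}$. For small $\fa$ this is at most $2M$, and \eqref{eq:line}, \eqref{eq:N} strictly improve the other two conditions. So the solution is global, $u\le3M$, and \eqref{eq:N} holds for every $t_*$. We conclude by applying \eqref{eq:energy} to $h=f-U(t)f(0)$.
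\end{proof}

From now on we assume \eqref{eq:boot}.

\subsection{A maximal estimate along characteristics}

The temperature decays too slowly at low frequencies to be treated as a traveling wave. It does not contribute to $[f]$, however, and we now show that what remains after subtracting it is dominated by a traveling wave in $L^2$.

We extend $f$ to all times, by $U(t-t_*)f(t_*)$ for $t>t_*$ and by $U(-t)^*f(0)$ for $t<0$. Outside $[0,t_*]$ we then have $Df=\pm Lf$. By \eqref{eq:energy} and the linear energy identity, on $\RR^2\times\TT$,
\begin{equation}\label{eq:X}
\sup_t\|f(t)\|+\|f^\perp\|_{L^2_{t,x}H}+\|Df\|_{L^2_{t,x}H'}\les\fa.
\end{equation}
Until the end of the paper, $T=T_f$ and $S=S_f$. Their norms in $L^\infty_tL^2_x$ are $O(\fa)$.

Fix a smooth, real, even cutoff on $\RR^2$, equal to $1$ on the unit disc and supported in the disc of radius $2$. For dyadic $\rho\le1$, let $T_{\le\rho}$ be the corresponding truncation of $T$ to space-time frequencies $|(\tau,\xi)|\le2\rho$. Put $T_\rho=T_{\le\rho}-T_{\le\rho/2}$, and do the same for $S$. The convolution kernel has norm $O(\rho^{1/2})$ in $L^1_tL^2_x$, so
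\begin{equation}\label{eq:sup}
\|T_{\le\rho}\|_\infty+\|S_{\le\rho}\|_\infty\les\rho^{1/2}\fa.
\end{equation}
In particular, $T_{\le\rho}$ and $S_{\le\rho}$ are the sums of their dyadic pieces.

For almost every $k$, the distribution $D(T+S/\om)=Df-Df^\perp$ belongs to the Sobolev space of order $-1$ on $\RR^2$. Near any $(\tau,\xi)\ne0$, we can choose two such $k$ with different $\om$ and with $\tau+\xi v\ne0$. So the Fourier transforms of $T$ and $S$ are locally in $L^2$ away from the origin. We may thus apply \eqref{eq:avg} with $\lambda=i\tau$ at almost every frequency. With \eqref{eq:X}, we obtain
\begin{equation}\label{eq:LP}
\|T-T_{\le1}\|^2+\|S-S_{\le1}\|^2+\sum_{\rho\le1}c_\rho^2\les\fa^2,\qquad c_\rho:=\rho^{4/5}\|T_\rho\|+\rho^{1/5}\|S_\rho\|.
\end{equation}

We define
$$\Theta=1+T_{\le1},\qquad g=f-T_{\le1}=\frac S\om+h,\qquad h=f^\perp+T-T_{\le1}.$$
Then $|\Theta-1|\les\fa$ and $\|h\|_{L^2_{t,x}H}\les\fa$. On $[0,t_*]$ we have $u=\Theta+g$ and $|g|\les1$. For each $k$, let $\rho_k\asymp V(k)$ be the dyadic number with $\rho_k\le\om^{5/3}<2\rho_k$, and split
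$$T^\flat=T_{\le\rho_k},\qquad T^\sharp=T_{\le1}-T^\flat,\qquad S^\flat=S_{\le\rho_k},\qquad S^\sharp=S-S^\flat.$$
With norms in time taken along the characteristic $(y,k)$, we set
\begin{align*}
\Phi(y,k)&=\|T^\sharp\|_{L^\infty_t}+V^{-1/2}\|DT^\flat\|_{L^2_t}+\om^{-1}\|S^\flat\|_{L^\infty_t}+V^{1/2}\om^{-1}\|S^\sharp\|_{L^2_t},\\
\Psi(y,k)&=V^{-1/2}\big\|\overline K|h|\big\|_{L^2_t},\qquad\qquad g^*(y,k)=\sup_{0\le t\le t_*}|g(t,y+vt,k)|.
\end{align*}

\begin{lemma}\label{lem:max}
We have
\begin{equation}\label{eq:PhiPsi}
\|g^*\|+\|\Phi\|+\sup_k\om^{1/2}\|\Phi(\cdot,k)\|+\|\om^{-1/8}\Psi\|\les\fa,
\end{equation}
and, for $0\le t\le t_*$,
\begin{equation}\label{eq:point}
|g(t,y+vt,k)|\les e^{-Vt/2}+\Phi(y,k)+\Psi(y,k).
\end{equation}
Moreover, for all $y$ and all $|c|\le\pi$,
\begin{equation}\label{eq:Strace}
\int_\RR|S^\flat(t,y+ct,k)|^2dt\les\om(k)\,\fa^2.
\end{equation}
\end{lemma}

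\begin{proof}
Let $\varphi\in L^2(\RR^2)$ have frequencies in the disc of radius $2\rho$. Then $\|D\varphi\|\les\rho\|\varphi\|$. For $|c|\le\pi$, the one dimensional Sobolev inequality bounds the norms of $\varphi(t,y+ct)$ in $L^2_yL^\infty_t$ and in $L^\infty_yL^2_t$ by $C\rho^{1/2}\|\varphi\|$. Since $\sum_{\rho\le\rho_k}\rho^{3/10}c_\rho\les\om^{1/2}\fa$, we get \eqref{eq:Strace}. Likewise, the $L^2_y$ norms of the four terms of $\Phi$ are bounded, up to constants, by
$$\sum_{\rho>\rho_k}\rho^{-\frac3{10}}c_\rho,\qquad\rho_k^{-\frac12}\sum_{\rho\le\rho_k}\rho^{\frac15}c_\rho,\qquad\rho_k^{-\frac35}\sum_{\rho\le\rho_k}\rho^{\frac3{10}}c_\rho,\qquad\rho_k^{-\frac1{10}}\Big(\fa+\sum_{\rho>\rho_k}\rho^{-\frac15}c_\rho\Big).$$
As $\om^{1/2}\asymp\rho_k^{3/10}$, this gives
$$\om^{1/2}\|\Phi(\cdot,k)\|\les\rho_k^{1/5}\fa+\sum_\rho\min\Big(\frac\rho{\rho_k},\frac{\rho_k}\rho\Big)^{1/5}c_\rho.$$
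By \eqref{eq:LP}, the right side is a sequence, indexed by $\rho_k$, whose $\ell^2$ norm is $O(\fa)$. The integral of $1/\om$ over each level set of $\rho_k$ is bounded. This proves both bounds on $\Phi$. The bound on $\Psi$ follows from \eqref{eq:gain}.

The quantity $\mathcal G-\nu\Theta$ is $Q(u)$ with $u_0$ replaced by $\Theta$. We use \eqref{eq:Gamma} with $g_0=0$, together with $|g|\les1$ and $\om_0\le\om_2+\om_3$, and find
$$|\mathcal G-\nu\Theta|\les\om_0\int\sum_{j=1}^3\om_j|g_j|\,d\mu_{k_0}=\overline K|g|\le\frac{3V|S|}\om+\overline K|h|.$$
The function $\widetilde g=f-T^\flat=g+T^\sharp$ solves
$$D\widetilde g+\nu\widetilde g=\nu T^\sharp-DT^\flat+\mathcal G-\nu\Theta.$$
The $L^1$ norm of the right side on a short segment is $O(\Phi+\Psi)$. So \eqref{eq:ode} gives
$$|g(t,y+vt,k)|\les e^{-Vt/2}|\widetilde g(0,y,k)|+\Phi(y,k)+\Psi(y,k).$$
Since $\|\widetilde g(0)\|_\infty\les1$ and $\|\widetilde g(0)\|\les\fa$, we obtain \eqref{eq:point} and the bound on $g^*$.
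\end{proof}

\subsection{Proof of Proposition \ref{prop:boot}}

We take $\theta=\fa^{1/2}$ in Lemma \ref{lem:fold}. Along the characteristic $(y,k_0)$ we have $|g_j|\le g^*(y+(v_0-v_j)t,k_j)$, and therefore
$$|v_0-v_j|\int_0^{t_*}g_j^2\,dt\le\|g^*(\cdot,k_j)\|^2.$$
The other factor of $J_j$ cancels the density of $\mu_{k_0}$ given in Proposition \ref{prop:mu}. Thus, for $j=1,2,3$,
\begin{equation}\label{eq:cross}
\int_0^{t_*}\!\!\int J_j\,g_j^2\,d\mu_{k_0}\,dt\le2\|g^*\|^2\les\fa^2.
\end{equation}
Multiplying by $g^*(y,k_0)^2$ and integrating in $(y,k_0)$, we get the bilinear estimate
\begin{equation}\label{eq:bil}
\int J_j\,g_0^2g_j^2\,d\widetilde\mu\les\fa^4,\qquad d\widetilde\mu:=\mathbf 1_{[0,t_*]}(t)\,dt\,dx\,d\mu.
\end{equation}

\begin{proof}[Proof of \eqref{eq:N}]
By \eqref{eq:Gamma} and $[g]=[f]$, we have $\mathcal N=\om_0\int(A+B)\,d\mu_{k_0}$, where
$$A=(1-\Theta^2)[f]-\Theta\sum_{i\le1<j}(\om_i-\om_j)g_ig_j+\Gamma(g),\qquad B=-\Theta E(g_0g_1-g_2g_3).$$
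The Cauchy--Schwarz inequality and \eqref{eq:fold} give
\begin{equation}\label{eq:split}
\|\mathcal N\|^2_{L^2_{t,x}H'}\les\int A^2d\widetilde\mu+\theta^{-2}\int\frac{J_1}{E^2}B^2d\widetilde\mu+\theta\int_{Z_\theta}B^2d\widetilde\mu.
\end{equation}
By \eqref{eq:X}, $\int[f]^2d\widetilde\mu\les\fa^2$. Using symmetry, then Lemma \ref{lem:J}, $|g|\les1$ and \eqref{eq:bil}, we find
$$\int A^2d\widetilde\mu\les\fa^4+\int\big((\om_0-\om_2)^2g_0^2g_2^2+E^2g_0^2g_2^2g_3^2\big)\,d\widetilde\mu\les\fa^4.$$
By symmetry and \eqref{eq:bil}, the second term of \eqref{eq:split} is $O(\theta^{-2}\fa^4)$.

For the third term, we use $E^2\le2\om_0^2+2\om_1^2$, symmetry, and $\om g=\om h+S^\sharp+S^\flat$:
$$\int_{Z_\theta}B^2d\widetilde\mu\les\int_{Z_\theta}\om_0^2g_0^2g_1^2\,d\widetilde\mu\les\int_{Z_\theta}\om_0^2\Big(h_0+\frac{S^\sharp_0}{\om_0}\Big)^2d\widetilde\mu+\int_{Z_\theta}(S^\flat_0)^2g_1^2\,d\widetilde\mu.$$
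The first integral on the right is $O(\theta\fa^2)$, by \eqref{eq:fold} and $\|S^\sharp/\om\|_{L^2_{t,x}H}\le\|\Phi\|$. In the second, we integrate along the characteristics of $k_1$ and use \eqref{eq:Strace}. After exchanging $k_0$ and $k_1$, we obtain the bound
$$C\fa^2\int_{Z_\theta}\om_1\|g^*(\cdot,k_0)\|^2d\mu\les\fa^4,$$
because $\om_1\les\om_0^{1/3}$ on $Z_\theta$ and $\mu_{k_0}$ has mass $O(\om_0^{-1/3})$. Altogether, \eqref{eq:split} is $O(\theta^{-2}\fa^4+\theta^2\fa^2)=O(\fa^3)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:line}]
The integrand in the definition of $\nu$ equals
$$\om_0\Theta^2+\Theta\big(Eg_1+(\om_0-\om_2)g_2+(\om_0-\om_3)g_3\big)+\om_2g_1g_3+\om_3g_1g_2-\om_1g_2g_3.$$
We expand $\mathcal G$ in the same way. By Lemma \ref{lem:J}, which gives in particular $\om_1\le b_2+b_3$,
$$|\nu-V|+|\mathcal G-V|\les V\fa+\om_0\int\Big(E|g_1|+\sum_{j=2,3}(\om_0+b_j)|g_j|\Big)d\mu_{k_0}.$$
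We integrate this over a short segment $I$ of the characteristic $(y,k_0)$. The term $V\fa$ contributes at most $\fa$.

\emph{The terms $j=2,3$.} Where $b_j\ge\theta\om_0$, we have $(\om_0+b_j)^2\les Eb_j/\theta\les J_j/\theta$. By the Cauchy--Schwarz inequality and \eqref{eq:cross}, this region contributes at most $C(V|I|/\theta)^{1/2}\fa\les\theta$. Where $b_j<\theta\om_0$, we have $\om_j\asymp\om_0$, and $k_j$ lies in a set of length $O(\theta\om_0)$. By \eqref{eq:K2} this set has $\mu_{k_0}$-measure $O(\theta)$. It contributes at most $C\om_0^2\theta|I|\les\theta$.

\emph{The term $j=1$.} By \eqref{eq:fold} and \eqref{eq:cross}, the complement of $Z_\theta$ contributes at most $C\fa/\theta=C\theta$. The part of $Z_\theta$ where case (a) of Lemma \ref{lem:fold} holds contributes at most $C\om_0^2\mu_{k_0}(Z_\theta)|I|\les\theta$.

It remains to treat case (b), in which $k_0$ meets phonons with much larger wave numbers. Put $q=\om_0^{1/3}\le1$. Then $|I|\les q^{-5}$, $E\asymp\om_1\asymp q$, and \eqref{eq:arcs} bounds the contribution by
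$$Cq^3\int\Big(\int_I|g_1|\,dt\Big)\frac{dr}{\sqrt{1-r}}.$$
Here and below, $r$ ranges over the values for which (b) holds. For $1-r\le\theta^2q^4$, the bound $|g_1|\les1$ gives $Cq^3q^{-5}\theta q^2=C\theta$. For $\theta^2q^4<1-r\le\theta^2$, we use \eqref{eq:point}, \eqref{eq:PhiPsi} and $|v_0-v_1|\ge1$:
\begin{align*}
\int_I|g_1|\,dt&\les\frac1{V(k_1)}+|I|^{1/2}\big(\|\Phi(\cdot,k_1)\|+\|\Psi(\cdot,k_1)\|\big)\\
&\les q^{-5/3}+q^{-3}\fa+q^{-5/2}\|\Psi(\cdot,k_1)\|.
\end{align*}
The first two terms contribute $O(\theta)$. For the last, the integral of $1/(1-r)$ over this range is at most $4\log(1/q)$. Since $|dk_1/dr|\asymp q$, \eqref{eq:PhiPsi} gives $\int\|\Psi(\cdot,k_1)\|^2dr\les q^{-3/4}\fa^2$. By the Cauchy--Schwarz inequality, the last term contributes at most
$$Cq^{1/2}\sqrt{\log(1/q)}\;q^{-3/8}\fa\les\fa.$$
This proves \eqref{eq:line}, and completes the proofs of Proposition \ref{prop:boot} and Theorem \ref{thm:nl}.
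\end{proof}

\end{document}
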